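\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newcommand{\CC}{{\bf C}}

\begin{document}

\title{Dwork cohomology, de Rham cohomology, \\ and the Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adolphson and Sperber identified the de Rham cohomology of a family of
smooth affine complete intersections $f_1=\cdots=f_r=0$, together with
its Gauss-Manin connection, with the Dwork cohomology of
$F=\sum y_jf_j$.  Other proofs have been given by means of
${\mathcal D}$-modules.  In this article, we derive the full theorem
from one elementary fact: near the complete intersection, the
coefficients of $dF$ in a suitable basis are the regular sequence
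$y_1,\ldots,y_r,f_1,\ldots,f_r$, followed by zeros.
\end{abstract}

\section{Introduction}

Our reference for the Gauss-Manin connection is Katz-Oda~\cite{KO}; its
definition is recalled in section 2.  The commutative algebra we need
can be found in \cite{E} and \cite{M}.  Let $S={\rm Spec}(R)$ be smooth
and equidimensional over $\CC$ and let $X={\rm Spec}(A)$ be smooth over
$S$ of relative dimension $N$.  Fix $f_1,\ldots,f_r\in A$ and let
$j:Y\hookrightarrow X$ be their scheme of common zeros.  They {\it
define a smooth complete intersection\/} if $Y$ is smooth over $S$ and
has pure codimension $r$ in $X$.

Let $({\mathcal E},\nabla)$ be a locally free ${\mathcal O}_X$-module of
finite rank carrying an integrable $\CC$-connection, and let $\nabla_Y$
be the induced connection on $j^*({\mathcal E})$.  On the affine space
$\pi:{\bf A}^r_X\rightarrow X$, with coordinates $y_1,\ldots,y_r$, we
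have the function
\[ F=y_1f_1+\cdots+y_rf_r \]
and the integrable connection $\nabla_F=\pi^*(\nabla)+dF$ on
$\pi^*({\mathcal E})$.  The de Rham cohomology of $\nabla_F$ is called
Dwork cohomology.  The aim of this article is a short proof of the
comparison theorem of Adolphson and Sperber~\cite[Theorem 1.1]{AS}.

\begin{theorem}\label{main}
If $f_1,\ldots,f_r$ define a smooth complete intersection, then for all
$n\in{\bf Z}$ one has an ${\mathcal O}_S$-linear isomorphism
\[ H^n_{\rm DR}(Y/S,(j^*({\mathcal E}),\nabla_Y))\simeq
H^{n+2r}_{\rm DR}({\bf A}^r_X/S,(\pi^*({\mathcal E}),\nabla_F)) \]
that commutes with the Gauss-Manin connections.
\end{theorem}

The isomorphism is induced by multiplication by the form
\begin{equation}\label{theta}
\theta=df_1\wedge\cdots\wedge df_r\wedge dy_1\wedge\cdots\wedge dy_r.
\end{equation}
For instance, take $X={\bf A}^N_R$ and
$({\mathcal E},\nabla)=({\mathcal O}_X,d)$.  Let $\omega$ be a relative
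$(N-r)$-form on $X$ and write
$\omega\wedge df_1\wedge\cdots\wedge df_r=g\,dx_1\wedge\cdots\wedge dx_N$.
The class of $\omega|_Y$ then corresponds to the class of
$g\,dx_1\wedge\cdots\wedge dx_N\wedge dy_1\wedge\cdots\wedge dy_r$
(Corollary~\ref{top}).  This is the correspondence on which the
application to hypergeometric equations in \cite[section 6]{AS} rests.

Comparisons of this kind begin with the work of Katz~\cite{K} on
projective hypersurfaces.  The proof of Theorem~\ref{main} in \cite{AS}
treats the two halves of
\begin{equation}\label{dF}
dF=\sum_{j=1}^r y_j\,df_j+\sum_{j=1}^r f_j\,dy_j
\end{equation}
separately.  The second half is handled by a Leray spectral sequence.
The first then requires a filtration on the resulting quotient module, a
division theorem for exterior forms, and a vanishing lemma proved by a
double induction.  Dimca, Maaref, Sabbah, and Saito~\cite{DMSS} gave two
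proofs of a more general statement about ${\mathcal D}$-modules, and
Baldassarri and D'Agnolo~\cite{BD} gave a short proof of that statement
from the Fourier transform, base change, and Kashiwara's equivalence.
Their results cover singular $Y$, which we do not consider.  To recover
Theorem~\ref{main} from them, one must also identify local cohomology
with a direct image from $Y$, and direct images of
${\mathcal D}$-modules with Gauss-Manin connections
(\cite[(1.5.4) and Proposition 1.4]{DMSS}).

We keep the two halves of (\ref{dF}) together.  Multiplication by $dF$
is then the Koszul differential of a single regular sequence, and its
cohomology is the de Rham complex of $Y$ itself, multiplied by $\theta$.
A grading by degree in the $y_j$ and $dy_j$ carries this over to
$\nabla_F$.  We use no spectral sequence, local cohomology, or
${\mathcal D}$-module theory.

Several ingredients come from earlier work.  Multiplication by $\theta$
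is the map $\Phi$ of \cite[section 4]{AS} with the factors $dy_j$
appended, and a universal version of $\theta$ appears in
\cite[2.3]{DMSS}.  The grading is used in \cite[2.4]{DMSS}, in a
reduction to local cohomology.  The cohomology of multiplication by $dF$
is studied for homogeneous $f_j$ in \cite{AS2}.  Our
Proposition~\ref{koszul} is an instance of a familiar calculation for
functions with smooth critical locus (compare \cite{ACH} and, for
Landau-Ginzburg models with potential $F$, \cite{GS}), and
Lemma~\ref{acyclic} is the usual staircase argument for a double
complex.  Our contribution is to observe that these two statements, both
proved below, already give the whole theorem, including the
compatibility with connections.

Section 2 fixes notation, and section 3 contains the Koszul calculation.
We construct the isomorphism in section 4 and show in section 5 that it
respects the Gauss-Manin connections.

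\section{Connections and weights}

For a complex $V$, let $V[-k]$ be the complex having $V^{n-k}$ in degree
$n$, with differential multiplied by $(-1)^k$.  If $V$ is a complex of
$R$-modules, we abbreviate
\[ V'=\Omega^1_{R/\CC}\otimes_R V[-1]. \]
Since $\Omega^1_{R/\CC}$ is flat over $R$, we have
$H^{n+1}(V')=\Omega^1_{R/\CC}\otimes_R H^n(V)$.

Let $P$ be a smooth $R$-algebra, $E$ a projective $P$-module with an
integrable $\CC$-connection, and $V=\Omega^\bullet_{P/R}\otimes_P E$ its
relative de Rham complex.  Write $\widetilde V$ for the absolute de Rham
complex $\Omega^\bullet_{P/\CC}\otimes_P E$ modulo the subcomplex
spanned by all multiples of forms in $\Omega^2_{R/\CC}$.  There is an
exact sequence of complexes
\begin{equation}\label{GM}
0\rightarrow V'\rightarrow\widetilde V\rightarrow V\rightarrow 0,
\end{equation}
in which $\eta\otimes v\in V'$ is sent to $\eta\wedge\tilde v$, for any
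lift $\tilde v$ of $v$.  The {\it Gauss-Manin connection\/} is by
definition the connecting homomorphism
$H^n(V)\rightarrow\Omega^1_{R/\CC}\otimes_R H^n(V)$ of this sequence
(\cite[section 2]{KO}).

Put $B=A/(f_1,\ldots,f_r)$, $C=A[y_1,\ldots,y_r]$, and
$M=\Gamma(X,{\mathcal E})$.  We use the letter $\nabla$ for the de Rham
differential of $M$ and of its pullbacks to $B$ and $C$.  The complexes
to be compared are
\begin{align*}
K&=\Omega^\bullet_{B/R}\otimes_A M &&\text{with differential }\nabla,\\
W&=\Omega^\bullet_{C/R}\otimes_A M &&\text{with differential }
\nabla_F=\nabla+\phi,
\end{align*}
where $\phi(w)=dF\wedge w$.  Note that $K$ is the quotient of
$\Omega^\bullet_{A/R}\otimes_A M$ by the span of the multiples of the
$f_j$ and the $df_j$.  The same is true of forms over $\CC$.

Give each $y_j$ and each $dy_j$ {\it weight\/} $1$, and give elements of
$M$ and forms on $X$ weight $0$.  This defines a grading
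$W=\bigoplus_{k\geq 0}W_k$, in addition to the grading by degree of
forms.  We set $W_k=0$ for $k<0$.  Since $dF$ is closed and has weight
$1$,
\begin{equation}\label{weights}
\nabla(W_k)\subseteq W_k,\qquad \phi(W_k)\subseteq W_{k+1},\qquad
\nabla^2=\phi^2=\nabla\phi+\phi\nabla=0.
\end{equation}

From now on $f_1,\ldots,f_r$ define a smooth complete intersection.  As
all our schemes are affine, Theorem~\ref{main} amounts to the next
statement.

\begin{theorem}\label{affine}
For all $n$ there is an isomorphism of $R$-modules
$\alpha:H^n(K)\rightarrow H^{n+2r}(W)$ that commutes with the
Gauss-Manin connections.
\end{theorem}

\section{Koszul complex of $dF$}

In this section we disregard $\nabla$ and compute the cohomology of
$\phi$.  The form $\theta$ of (\ref{theta}) has degree $2r$ and weight
$r$.  Let $\theta_j$ be the form of weight $r-1$ obtained by omitting
the factor $dy_j$.  Using (\ref{dF}), we find
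\begin{equation}\label{ident}
d\theta=0,\qquad dF\wedge\theta=0,\qquad df_j\wedge\theta=0,\qquad
f_j\theta=(-1)^{r+j-1}dF\wedge\theta_j.
\end{equation}
These identities hold for forms over $\CC$ as well as over $R$.  The
last three show that the map $\omega\mapsto\theta\wedge\omega$ on
$\Omega^\bullet_{A/R}\otimes_A M$ induces a map
\begin{equation}\label{map}
K\rightarrow\ker\phi/{\rm im}\,\phi.
\end{equation}

\begin{proposition}\label{koszul}
The map $(\ref{map})$ is bijective.  In particular,
$\ker\phi/{\rm im}\,\phi$ is concentrated in weight $r$.
\end{proposition}

We shall use the basic property of Koszul complexes
(\cite[Corollary 17.5]{E}): if $a_1,\ldots,a_m$ is a regular sequence in
a ring $P$, then the exterior $P$-algebra on $e_1,\ldots,e_m$, with left
multiplication by $\sum a_ie_i$ as differential, has cohomology only in
degree $m$, where it is
$(P/(a_1,\ldots,a_m))\,e_1\wedge\cdots\wedge e_m$.

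{\it Proof of Proposition \ref{koszul}}.  Both $\phi$ and (\ref{map})
are $A$-linear, so we may localize at a maximal ideal of $A$.  We keep
the same notation; thus $A$ is a regular local ring and $M$ is free.

Suppose some $f_j$ is a unit.  Then $K=0$.  Contraction $\iota$ with
$\partial/\partial y_j$ satisfies $\iota\phi+\phi\iota=f_j$, so
$\ker\phi={\rm im}\,\phi$ and we are done.

Suppose instead that all $f_j$ lie in the maximal ideal.  They generate
an ideal of height $r$ in a regular local ring, hence form a regular
sequence (\cite[Theorem 17.4]{M}).  Therefore
$y_1,\ldots,y_r,f_1,\ldots,f_r$ is a regular sequence in $C$, with
quotient $B$.  By smoothness, $\Omega^1_{A/R}$ is free of rank $N$ over
$A$ and $\Omega^1_{B/R}$ is free of rank $N-r$ over $B$.  The $df_j$ are
thus independent modulo the maximal ideal, and extend to a basis
$df_1,\ldots,df_r,\xi_1,\ldots,\xi_{N-r}$ of $\Omega^1_{A/R}$.

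Let $\Lambda$ be the exterior $C$-algebra on
$df_1,\ldots,df_r,dy_1,\ldots,dy_r$, and let $U$ be the tensor product
of the exterior $A$-algebra on the $\xi_i$ with $M$.  Then $U$ is a free
$A$-module,
\[ W=\Lambda\otimes_A U,\qquad K=B\otimes_A U, \]
and $\phi$ acts on the factor $\Lambda$ alone.  By (\ref{dF}),
$(\Lambda,\phi)$ is the Koszul complex of
$y_1,\ldots,y_r,f_1,\ldots,f_r$, so its cohomology is the free
$B$-module generated by $\theta$.  Tensoring with $U$ proves the
proposition.

\section{The two quasi-isomorphisms}

By the last identity of (\ref{ident}), multiplication by $\theta$ is
well defined on $K$ once we factor out $\phi(W_{r-1})$.  Accordingly we
put
\begin{equation}\label{Q}
T=W_0\oplus\cdots\oplus W_{r-1}\oplus\phi(W_{r-1}),\qquad Q=W/T.
\end{equation}
By (\ref{weights}), $T$ is stable under $\nabla$ and $\phi$, so the
projection $q:W\rightarrow Q$ is a map of complexes.  Multiplication by
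$\theta$ defines $\Theta:K[-2r]\rightarrow Q$.  This too is a map of
complexes, because (\ref{ident}) gives
$\nabla(\theta\wedge\omega)=\theta\wedge\nabla\omega$ and
$\phi(\theta\wedge\omega)=0$.

\begin{theorem}\label{qis}
The $R$-linear maps
\[ K[-2r]\stackrel{\Theta}{\longrightarrow}Q
\stackrel{q}{\longleftarrow}W \]
are quasi-isomorphisms.
\end{theorem}

The following lemma lets us pass from $\phi$ to $\nabla+\phi$.

\begin{lemma}\label{acyclic}
Let $V$ be a complex with an additional grading
$V=\bigoplus_{k\geq 0}V_k$ by weight.  Suppose its differential is
$\nabla+\phi$, where $\nabla$ preserves weight and $\phi$ raises it by
$1$.  If $\ker\phi={\rm im}\,\phi$, then $V$ is acyclic.
\end{lemma}

{\it Proof}.  Let $v=v_0+\cdots+v_k$ be a cocycle, with $v_i\in V_i$.
The component of $(\nabla+\phi)v$ of weight $k+1$ is $\phi v_k$.  It
vanishes, so $v_k=\phi u$ for some $u\in V_{k-1}$, where $V_{-1}=0$.
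The cocycle $v-(\nabla+\phi)u$ involves only weights less than $k$.
After at most $k+1$ such steps we reach $0$, so $v$ is a coboundary.

\medskip
{\it Proof of Theorem \ref{qis}}.  Proposition~\ref{koszul} says that
the sequences
\begin{gather*}
0\longrightarrow W_0\stackrel{\phi}{\longrightarrow}\cdots
\stackrel{\phi}{\longrightarrow}W_{r-1}
\stackrel{\phi}{\longrightarrow}\phi(W_{r-1})\longrightarrow 0,\\
0\longrightarrow K\stackrel{\Theta}{\longrightarrow}W_r/\phi(W_{r-1})
\stackrel{\phi}{\longrightarrow}W_{r+1}
\stackrel{\phi}{\longrightarrow}W_{r+2}
\stackrel{\phi}{\longrightarrow}\cdots
\end{gather*}
are exact.  By the first, $\ker q=T$ satisfies the hypothesis of
Lemma~\ref{acyclic}.  By the second, $\Theta$ is injective and
${\rm coker}\,\Theta$ satisfies that hypothesis.  So $q$ is a surjection
with acyclic kernel and $\Theta$ is an injection with acyclic cokernel,
which proves the theorem.

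\section{Conclusion of the proof}

Theorem~\ref{qis} provides isomorphisms of $R$-modules
\[ \alpha=H(q)^{-1}\circ H(\Theta):H^n(K)\rightarrow H^{n+2r}(W). \]
To see that they respect the connections, we repeat the definitions of
$q$ and $\Theta$ with forms over $\CC$.

\medskip
{\it Proof of Theorem \ref{affine}}.  The weights and the operators
$\nabla$ and $\phi$ are defined on $\widetilde W$ just as on $W$, and
satisfy (\ref{weights}).  They are compatible with the sequence
(\ref{GM}) for $W$, the operators acting on $W'$ as $-1\otimes\nabla$
and $-1\otimes\phi$.  The construction (\ref{Q}) applied to $W'$ gives
$Q'$.  Applied to $\widetilde W$, it gives a complex that we call
$\widetilde Q$, with projection $\tilde q$.  Since (\ref{ident}) holds
over $\CC$, and multiplication by $\theta$ preserves the multiples of
$\Omega^2_{R/\CC}$, that multiplication defines a map of complexes
$\widetilde\Theta:\widetilde K[-2r]\rightarrow\widetilde Q$.  We obtain
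a diagram
\[ \renewcommand{\arraystretch}{1.5}
\begin{array}{ccccccccc}
0&\rightarrow&W'&\rightarrow&\widetilde W&\rightarrow&W&\rightarrow&0\\
&&\downarrow\rlap{$\scriptstyle 1\otimes q$}&&
\downarrow\rlap{$\scriptstyle\tilde q$}&&
\downarrow\rlap{$\scriptstyle q$}&&\\
0&\rightarrow&Q'&\rightarrow&\widetilde Q&\rightarrow&Q&\rightarrow&0\\
&&\uparrow\rlap{$\scriptstyle 1\otimes\Theta$}&&
\uparrow\rlap{$\scriptstyle\widetilde\Theta$}&&
\uparrow\rlap{$\scriptstyle\Theta$}&&\\
0&\rightarrow&K'[-2r]&\rightarrow&\widetilde K[-2r]&\rightarrow&
K[-2r]&\rightarrow&0,
\end{array} \]
which commutes because $\theta$ has even degree.  Its outer rows are the
exact sequences (\ref{GM}).

The middle row is exact as well.  In weights less than $r$ it is zero,
and in weights greater than $r$ it equals the top row.  In weight $r$ it
is the sequence of cokernels of $\phi$, viewed as a map from the top row
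in weight $r-1$ to the top row in weight $r$.  By the snake lemma, we
need only lift each $v\in W_{r-1}$ killed by $\phi$ to an element of
$\widetilde W_{r-1}$ killed by $\phi$.  Proposition~\ref{koszul} gives
$v=\phi u$ with $u\in W_{r-2}$, and we take $\phi\tilde u$, where
$\tilde u\in\widetilde W_{r-2}$ is any lift of $u$.

Let $\delta_W$, $\delta_Q$, $\delta_K$ be the connecting homomorphisms
of the three rows; the first and last are the Gauss-Manin connections.
By naturality,
\[ \delta_Q\circ H(q)=(1\otimes H(q))\circ\delta_W,\qquad
\delta_Q\circ H(\Theta)=(1\otimes H(\Theta))\circ\delta_K. \]
Hence $\delta_W\circ\alpha=(1\otimes\alpha)\circ\delta_K$.  This proves
Theorem~\ref{affine}, and with it Theorem~\ref{main}.

\medskip
In top degree we obtain the formula stated in the introduction.

\begin{corollary}\label{top}
For $\omega\in\Omega^{N-r}_{A/R}\otimes_A M$, the isomorphism $\alpha$
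sends the class of $\omega|_Y$ to the class of $\theta\wedge\omega$.
\end{corollary}

{\it Proof}.  Both forms are cocycles, being of top degree in $K$ and
$W$ respectively, and $q(\theta\wedge\omega)=\Theta(\omega|_Y)$ by
definition.

\medskip
{\it Remark}.  The characteristic of $\CC$ has played no role.  The
proof applies without change when $\CC$ is replaced by an arbitrary
field.

\end{document}
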